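# Simple Drawings of Complete Graphs on a Fixed Surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rotation system of a drawing records the cyclic order of the edges around each vertex. In the plane, a rotation system of $K_n$ comes from a simple drawing if and only if all its subsystems on five vertices do. Realizability can therefore be tested in polynomial time.

We show that neither fact extends to all surfaces. For every fixed $g\ge 4$, it is NP-complete to decide whether a rotation system of $K_n$ comes from a simple drawing on the orientable surface of genus $g$. Each of these surfaces also has infinitely many minimal nonrealizable rotation systems. This second statement needs no complexity assumption.

**Contents.** 1 Introduction · 2 Two Rules for Drawings on Surfaces · 3 List Systems · 4 Model Drawings · 5 Realizability on a Fixed Surface · 6 Open problems

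## 1 Introduction

A drawing of a graph is *simple* if any two edges have at most one point in common, be it an endpoint or a crossing. Simple drawings of complete graphs are usually handled through their *rotation systems*, which list the clockwise order of the edges at every vertex. In the plane, this information determines which pairs of edges cross [8].

Archdeacon asked which rotation systems of $K_n$ come from simple drawings in the plane, and he also considered realizability on orientable surfaces; see the account in [9]. The planar question has a complete answer. Kynčl gave a polynomial-time algorithm [4] and later a characterization by subconfigurations on at most six vertices [6]. Together with computations of Ábrego et al. [1], this shows that it suffices to test all subsystems on five vertices.

Much less is known on other surfaces. Paul, Salazar, and Weinberger [9] proved that no orientable surface realizes all rotation systems. To our knowledge, neither the complexity of realizability nor the existence of a finite characterization had been determined for any surface of positive genus.

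Graph embeddings would suggest positive answers. Kuratowski's theorem and linear-time planarity testing both have analogues on every fixed surface [11, 7]. We show that simple drawings of complete graphs behave differently.

**Definitions.** Let $\Sigma_g$ be the closed oriented surface of genus $g$. In a *drawing* on $\Sigma_g$, the vertices are distinct points and the edges are simple arcs that avoid all other vertices. Two edges have finitely many common points, each a common endpoint or a proper crossing.

A *rotation system* of $K_n$ assigns to each vertex a cyclic order of the other vertices. A *subsystem* is its restriction to a subset of the vertices. A rotation system is *$g$-realizable* if it is induced by a simple drawing on $\Sigma_g$.

Homology is taken with coefficients in $\mathbb F_2$. The space $H=H_1(\Sigma_g)$ has dimension $2g$ and carries the nondegenerate alternating intersection form $\omega$. For two closed curves in general position, $\omega$ gives the parity of their number of crossings.

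**Results.** Section 2 proves two rules for drawings on surfaces. The first expresses certain values of $\omega$ in terms of the rotation system. The second says that edges which look parallel in the rotation system are parallel on the surface, apart from a bounded number of breaks.

Section 3 encodes 3-SAT as a coloring problem. Section 4 turns this problem into a rotation system, using an explicit family of curves on $\Sigma_g$ for $g\ge4$. The colors correspond to different routes that an edge can take without changing any rotation.

Section 5 shows that every simple drawing with this rotation system yields a proper coloring. We conclude that, for every $g\ge4$, deciding $g$-realizability is NP-complete (Theorem 8) and no finite list of forbidden subsystems characterizes it (Theorem 9). The cases $g=1,2,3$ remain open.

## 2 Two Rules for Drawings on Surfaces

Given a drawing of a complete graph with a distinguished vertex $o$, we write $\varphi(xy)\in H$ for the class of the triangle $oxy$.

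### 2.1 The parity rule

The first rule extends the parity condition on planar rotation systems of $K_4$, see [5]. The intersection form has been used in a similar way to bound the genus of graphs, see for instance [2].

**Lemma 1 (Parity rule).** *Consider a drawing, not necessarily simple, of the complete graph on $\{o,x,y,z\}$. Let $A$ be the number of crossings between adjacent edges. Then*
$$\omega(\varphi(xy),\varphi(xz))+\omega(\varphi(xy),\varphi(yz))+\omega(\varphi(xz),\varphi(yz))+A \pmod 2$$
*depends only on the rotation system.*

*Proof.* The rotation system defines an oriented surface $R$ with one disk per vertex and one band per edge. The drawing thickens to an immersion of $R$, in which two bands overlap at each crossing. Fix three closed curves in general position in $R$ that follow the triangles $oxy$, $oxz$, and $oyz$. The sum of the three values of $\omega$ is the parity of the number of crossings between the images of different curves.

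The crossings already present in $R$ do not depend on the drawing. In addition, a crossing of two edges $e,e'$ contributes $m(e)m(e')-m(e,e')$ crossings. Here $m(e)$ counts the triangles, among these three, that contain $e$, and $m(e,e')$ counts those that contain both edges. The contribution is $3$ for two edges at $o$, it is $1$ for every other adjacent pair, and it is $2$ for a nonadjacent pair. ∎

### 2.2 The fan rule

Place $u_1,\dots,u_m$ from left to right on a horizontal line and join them pairwise by upper semicircles. Join them to a vertex $y$ at infinity by vertical rays, either all upward or all downward. We call the resulting drawings on the sphere *standard*.

A sequence $(y;u_1,\dots,u_m)$ in a rotation system is a *fan* if its subsystem is that of a standard drawing. The rule for fans relies on the following finiteness result, whose version for closed curves is due to Juvan, Malnič, and Mohar [3].

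**Theorem 2 (Przytycki [10], Thm. 1.5).** *Fix an integer $k$ and a punctured oriented surface of finite type with negative Euler characteristic. Families of pairwise nonhomotopic essential simple arcs between punctures, any two of which intersect at most $k$ times, have bounded size.*

As in [9], we also use Ramsey's theorem to pass to a homogeneous subdrawing.

**Lemma 3 (Fan rule).** *For every $g\ge1$ there is an integer $c=c(g)$ with the following property. If $(y;u_1,\dots,u_m)$ is a fan in a simple drawing on $\Sigma_g$, then $u_1,\dots,u_m$ can be split into at most $c$ intervals so that the triangle $yuu'$ is contractible whenever $u$ and $u'$ lie in the same interval.*

*Proof.* Let $\gamma(u,u')\in\pi_1(\Sigma_g,y)$ be the class of the loop $y,u,u',y$. These loops are simple. After a small perturbation, any two of them cross a bounded number of times. Theorem 2, applied to $\Sigma_g\setminus\{y\}$, shows that the number of values of $\gamma$ is bounded in terms of $g$.

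Call a set $W$ of vertices of the fan *cyclic* if the closed walks in $W$, based at one of its vertices, generate a cyclic subgroup of the fundamental group.

**Claim.** Suppose that three triangles of a cyclic set $W$ have their vertices other than $y$ in three disjoint intervals. Then one of them is contractible.

We may assume that the subgroup is nontrivial, hence infinite. The subdrawing on $W$ lifts to the corresponding covering space, which is an open annulus. We regard the annulus as a sphere with two punctures. The lifted drawing is simple and has the rotation system of a standard drawing. By [8], it has the same crossing pairs of edges.

It follows that the three lifted triangles meet at most in $y$. Moreover, an edge joining two of them, with neither endpoint equal to $y$, crosses the third zero or two times. So each triangle has the other two on the same side. The three opposite open sides are pairwise disjoint, and one of them contains no puncture. Its boundary is contractible. △

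Now split $u_1,\dots,u_m$ greedily from the left into maximal intervals with the required property. Each interval, together with the first vertex of the next one, contains a pair with $\gamma\ne1$. If there are many intervals, every second one supplies a pair in a long sequence
$$s_1<t_1<s_2<t_2<\cdots\qquad\text{with }\gamma(s_k,t_k)\neq1 .$$
If the number of intervals exceeds a suitable $c(g)$, Ramsey's theorem gives nine of these pairs for which
$$\gamma_1=\gamma(s_k,s_l),\quad \gamma_2=\gamma(t_k,t_l),\quad \gamma_3=\gamma(s_k,t_l),\quad \gamma_4=\gamma(t_k,s_l),\quad \gamma_5=\gamma(s_k,t_k)$$
do not depend on the indices, where $k<l$. We renumber the pairs from 1 to 9 and apply the claim repeatedly.

1. The set $\{y,s_1,\dots,s_6\}$ is cyclic, and the triangles $ys_1s_2$, $ys_3s_4$, $ys_5s_6$ represent $\gamma_1$. Hence $\gamma_1=1$. In the same way, $\gamma_2=1$.
2. Consider $\{s_1,t_2,s_3,s_4,t_5,s_6,s_7,t_8,s_9\}$. A step from an $s$ to a $t$ has value $\gamma_3$ or $\gamma_4^{-1}$, and a step back has value $\gamma_4$ or $\gamma_3^{-1}$. So closed walks at $s_1$ give powers of $\gamma_3\gamma_4$, and the set is cyclic. The triangles $s_1t_2s_3$, $s_4t_5s_6$, $s_7t_8s_9$ show that $\gamma_3\gamma_4=1$.
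3. Now $\{y,s_1,t_2,s_3,t_4,s_5,t_6\}$ is cyclic. The triangles $ys_1t_2$, $ys_3t_4$, $ys_5t_6$ show that $\gamma_3=\gamma_4=1$.
4. Finally, $\{y,s_1,t_1,s_2,t_2,s_3,t_3\}$ is cyclic. The three triangles $ys_kt_k$ show that $\gamma_5=1$.

This contradicts the choice of the pairs. ∎

## 3 List Systems

A *list system* consists of a linearly ordered set of *zones* and a linearly ordered set of *wires*. Each wire $v$ has three zones $I_v<M_v<J_v$, and $M_v$ is nondecreasing in $v$. We say that $v$ *starts* in $I_v$ and *ends* in $J_v$. Each wire also has a *start list* and an *end list*, both taken from
$$\{2\},\qquad\{1,2\},\qquad\{2,3\},\qquad\{1,2,3\}.$$
A *coloring* picks $\lambda(v)$ from the start list and $\mu(v)$ from the end list of every wire $v$.

- The coloring is *proper* if $\lambda(v)\ne\mu(v')$ whenever $v=v'$ or $I_v=J_{v'}$.
- The coloring is *ordered* if, for all $v<v'$, the inequality $\lambda(v)<\lambda(v')$ implies $I_v<I_{v'}$, and $\mu(v)<\mu(v')$ implies $J_v<J_{v'}$.

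**Lemma 4 (Encoding formulas).** *Given a 3-SAT formula, we can construct in polynomial time a list system with one distinguished* final *wire per clause, such that the following hold.*

1. *If the system has a proper coloring, then the formula is satisfiable.*
2. *Every truth assignment gives an ordered coloring. Its only violations of properness are equalities $\lambda(v)=\mu(v)$ on the final wires of unsatisfied clauses.*

*Proof.* We use five types of zones. Where several wires are involved, the table gives their lists in the order of the wires.

| type | end lists of the wires ending here | start lists of the wires starting here |
|---|---|---|
| source | none | $\{2\}$ |
| choice | $\{1,2,3\}$ | $\{2,3\},\ \{1,2\}$ |
| relay | $L$ | any number of copies of $L$ |
| conjunction | $\{2,3\},\ \{1,2\}$ | $\{1,2,3\}$ |
| sink | $\{2\}$ | none |

The list $L$ of a relay is $\{1,2\}$ or $\{2,3\}$.

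Call a wire *active* if $\lambda(v)=2$. In a proper coloring, an active wire has $\mu(v)\ne2$. The table then gives the following implications.

- The wire leaving a source is active, and the wire entering a sink is not.
- If the wire entering a choice is active, so is at least one of the two leaving it.
- If the wire entering a relay is active, so are all the wires leaving it.
- If both wires entering a conjunction are active, so is the wire leaving it.

We arrange the zones in successive layers. Each wire goes from one layer to the next, and the wires are sorted by the zones in which they start. Between two layers we insert one extra zone, which serves as $M_v$ for all wires joining these layers.

The first layer has a source for each variable $x$. It leads to a choice in the second layer, whose two outgoing wires represent $x$ and $\neg x$, in this order. A layer of relays then produces one wire for each occurrence of a literal.

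Next we sort these wires by clause, using one layer of relays for each exchange of two consecutive wires. The first of the two ends in a relay with list $\{2,3\}$, the second ends in a relay with list $\{1,2\}$, and these two relays are placed in reverse order. Two layers of conjunctions and relays then combine the three wires of each clause into its final wire, which ends in a sink. Except for the pairs that are exchanged or enter a common conjunction, the wires end in strictly increasing zones.

Given a proper coloring, choose for each variable an active wire leaving its choice, and declare that literal false. No final wire is active, so every clause has a true literal. This proves the first statement.

Given an assignment, make a wire active if it leaves a source or if all the literals it represents are false.

- An active wire gets $\lambda=2$, and it gets $\mu\neq2$ unless it enters a sink. At the choice for $x$, we take $\mu=3$ if $x$ is false and $\mu=1$ otherwise.
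- An inactive wire gets $\mu=2$ and $\lambda\ne2$. If it leaves a conjunction, one of the colors $1,3$ is missing on the incoming wires, and we use that color.

Properness can fail only for an active wire entering a sink.

If $v<v'$ start in the same zone, this zone is a choice or a relay, and $\lambda(v)\ge\lambda(v')$. If $v<v'$ and $J_v\ge J_{v'}$, their end lists are $\{2,3\}$ and $\{1,2\}$, so $\mu(v)\ge\mu(v')$. Hence the coloring is ordered. ∎

## 4 Model Drawings

From now on $g\ge4$ is fixed, and $c$ is the constant from Lemma 3.

### 4.1 The surface and the routes

We first take $g=4$. In the rectangle $[0,30]\times[0,20]$, cut four slits $S_i=[8,12]\times\{y_i\}$ at the heights
$$y_0=2,\qquad y_2=7,\qquad y_3=13,\qquad y_1=16 .$$
Label the lower bank of $S_i$ by $a_i$ and its upper bank by $a_{i+1}$, both directed to the right. Label the left side of the rectangle by $a_4$ and the right side by $a_0$, both directed upward. Contract the bottom side to a point $p$ and the top side to a point $q$. Then glue equally labeled arcs, matching equal abscissas when two banks are glued.

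Each label occurs once with the surface on its left and once with the surface on its right, so the result is orientable. The left ends of the slits become $p$ and their right ends become $q$. The arcs $a_0,\dots,a_4$ join $p$ to $q$, and they leave $p$ in this clockwise order. The Euler characteristic is $2-5+(1-4)=-6$, so the surface is $\Sigma_4$.

The arcs $a_0,\dots,a_4$ and the arcs defined next are called *routes*. We describe polygonal routes by their corners; see Figure 1.

There are ten routes called *frames*:
$$\begin{aligned}
f_i^{\pm}&:\ (8,y_i),\ (8,y_i\pm1),\ (15,y_i\pm1)\qquad(0\le i\le3),\\
e&:\ (2,0),\ (2,10),\ (15,10),\\
h&:\ (1,0),\ (1,18),\ (15,18).
\end{aligned}$$
Each frame $f$ goes from $p$ to a point $w_f$ on the line $x=15$.

Three more routes join $p$ to $q$. The semicolon marks the point where $b_i$ crosses $a_i$:
$$\begin{aligned}
b_1&:\ (5,0),(5,4),(10,4),(10,2);\ \ (10,16),(10,15.5),(13,15.5),(13,20),\\
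b_2&:\ (4,0),(4,5),(10,5),(10,7);\ \ (10,16),(10,20),\\
b_3&:\ (3,0),(3,9),(10,9),(10,7);\ \ (10,13),(10,11),(6,11),(6,20).
\end{aligned}$$

Finally, let $o=(15,19)$. The points $p,q,o$ and the points $w_f$ lie on the boundary of the disk $x\ge15$. Join every two of them, except $p$ and $q$, by a *connector* in this disk, as for points in convex position. The connectors form a simple drawing.

```
            b3      b2    b1
            :       :     :   * o
  +---------:-------:-----:---* h
  |         :   +---:-----:---* f1+
  |         :   ========= :           S1
  |         :   |   :.....:
  |         :   +-------------* f1-
  |         :   +-------------* f3+
  |         :   =========             S3
  |         :   +---:---------* f3-
  |         :.......:
  | +-------------------------* e
  | | ...............
  | | :         +---:---------* f2+
  | | :         =========             S2
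  | | :         +---:---------* f2-
  | | : ............:
  | | : : ...........
  | | : : :     +---:---------* f0+
  | | : : :     =========             S0
  | | : : :     +-------------* f0-
```

*Figure 1: The part $x\le15$ of the rectangle. Slits are doubled, frames are solid, and the routes $b_i$ are dotted. The routes at the bottom are $h,e,b_3,b_2,b_1$, from left to right.*

Apart from crossings between connectors, the only crossings are the following, and each occurs once:
$$b_1\text{ crosses }f_0^+,a_1,f_1^+,h;\qquad b_2\text{ crosses }f_2^-,a_2,f_1^+,h;\qquad b_3\text{ crosses }f_2^+,a_3,f_3^-,h. \tag{1}$$

For $g>4$, add $g-4$ pairs of frames running alongside $e$, with their own endpoints and connectors. Let the two frames of a pair exchange their order inside a small disk that meets no other route. Replace this disk by a torus with one hole, in which the two frames are disjoint arcs that cut it into a disk. The list (1) is unchanged.

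We associate homology classes with the routes. For a frame $f$, let $z(f)$ be the class of $f$ followed by the connector from $w_f$ to $p$. Let $z(a_i)=[a_i\cup a_0]$ for $1\le i\le 4$, and let $z(b_j)=[b_j\cup a_4]$. Write $\alpha_i$ for the class of a small closed curve around the slit $S_i$. From the rectangle we read off
$$z(f_i^+)+z(f_i^-)=\alpha_i,\qquad z(a_i)=\alpha_0+\dots+\alpha_{i-1},\qquad z(h)=z(a_4),$$
$$z(e)=\alpha_0+\alpha_2=z(a_1)+z(a_2)+z(a_3). \tag{2}$$

**Lemma 5 (Classes of routes).**

1. *The classes of the frames span $H$.*
2. *Let $X\subseteq\{1,2\}$. If a class is orthogonal to $z(f)$ for every frame $f$ other than the $f_i^\pm$ with $i\in X$, then it lies in the span of the $\alpha_i$ with $i\in X$.*
3. *We have $\omega(z(a_i),z(b_j))=\delta_{ij}$ for $1\le i\le4$ and $1\le j\le 3$.*

*Proof.* Counting crossings with the small curves gives $\omega(\alpha_i,\alpha_j)=0$ and $\omega(\alpha_i,z(f_j^-))=\delta_{ij}$. Hence the eight classes $\alpha_i$ and $z(f_j^-)$ have a nonsingular Gram matrix. For each additional pair of frames, the two classes $z(f)+z(e)$ form a basis of the homology of its torus, which is an orthogonal summand of $H$. This proves the first statement.

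By (2), the classes of $f_0^\pm$, $f_3^\pm$, $e$, and $h$ generate all four $\alpha_i$. A class as in the second statement is therefore orthogonal to all $\alpha_i$ and to the additional tori. So it is a combination of the $\alpha_i$. Its product with $z(f_j^-)$ is the coefficient of $\alpha_j$, and this vanishes for $j\notin X$.

Finally, $b_j$ touches exactly the slits $S_{j-1}$ and $S_j$, once each. So $\omega(\alpha_i,z(b_j))=1$ exactly for $i\in\{j-1,j\}$. The third statement follows from (2). ∎

### 4.2 The rotation system

Let $F$ be the number of frames. Given a list system, concatenate $(2F+1)c$ copies of it, so that the zones and wires of each copy precede those of the next. Let $V$ be the resulting set of wires. Fix any coloring $(\lambda,\mu)$ of the given system and use it in every copy.

Every zone has a set of *items*. Each item has an owner and a special route.

| item | occurs in | owner | special route |
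|---|---|---|---|
| frame $f$ | every zone | $w_f$ | $f$ |
| start of $v$ | $I_v$ | $v$ | $a_{\lambda(v)}$ |
| middle of $v$ | $M_v$ | $v$ | $a_4$ |
| end of $v$ | $J_v$ | $v$ | $b_{\mu(v)}$ |

Within a zone, the following pairs of items are *linked*, and no others:

- any two frames;
- a start with list $L$ and any frame other than the $f_i^\pm$ with $\{i,i+1\}\subseteq L$;
- a middle and any frame;
- an end with list $L$ and the frame $e$, the frames $f_0^\pm$ if $1\notin L$, and the frames $f_3^\pm$ if $3\notin L$;
- any start and any end.

By (1), the special route of an end crosses no frame linked to it.

A *block* of a zone has one vertex $u_\sigma$ for every set $\sigma$ of its items that is empty, a singleton, or a linked pair. Replace every zone by $2c|V|$ blocks. Let $U$ be the set of all these vertices, ordered by zone, then by block, and in a fixed arbitrary way within each block.

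Our complete graph has the vertices $U$, $V$, $o$, and all $w_f$. Consider the edge from a vertex $u_\sigma$ in zone $Z$ to a vertex $y\notin U$. If $y$ owns an item in $\sigma$, the edge takes the special route of this item. Otherwise it takes the *ordinary* route, defined as follows:

- for $y=o$ or $y=w_f$, it is the connector from $p$ to $y$;
- for a wire $y=v$, it is $a_0$ if $Z\le M_v$, and $a_4$ if $Z>M_v$.

The edges between $V$, $o$, and the $w_f$ take the connectors, with $q$ standing for $V$.

To draw the graph, enlarge $p$ and $q$ to small boxes, oriented like the surface. Place $U$ and $V$, respectively, from left to right on their horizontal midlines. The cyclic orders of the routes at $p$ and $q$ allow us to let them leave as follows, from left to right.

| box | upper side | lower side |
|---|---|---|
| $p$ | $f_0^\pm,\ a_1,\ f_1^\pm,\ a_2,\ f_2^\pm,\ a_3,\ f_3^\pm,\ a_4$, other frames | $a_0$, connectors, $b_1,\ b_2,\ b_3$ |
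| $q$ | $a_4,\ a_3,\ a_2,\ a_1$ | $b_3,\ b_2,\ b_1$, connectors, $a_0$ |

Edges within $U$ or within $V$ are upper semicircles. Any other edge leaves its endpoint almost vertically until it has cleared the semicircles. It then goes straight to the exit of its route and follows the route in a narrow band. Edges at the same vertex leave it in the order of their exits.

Edges sharing a route are sorted at each exit by their endpoints in that box. Ties are broken so that adjacent edges do not cross in the band. Such edges then cross only in the band, at most once, and not at all if they are adjacent.

We call the result the *model drawing* of the coloring.

**Lemma 6 (Model drawings).**

1. *The rotation system $\rho$ of the model drawing does not depend on the coloring.*
2. *A vertex $y\notin U$, together with any vertices of $U$ joined to it along one common route, forms a fan.*
3. *Two edges can have more than one common point only in the following cases:*
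   - *(a) they are adjacent and follow $a_i$ and $b_i$ for some $i$;*
   - *(b) they follow two of $a_1,a_2,a_3$ or two of $b_1,b_2,b_3$, and the coloring is not ordered.*

*Proof.* The routes $a_1,a_2,a_3$ are consecutive at $q$. Hence the edges of a wire $v$ that follow $a_{\lambda(v)}$ occupy the same position in its rotation for every value of $\lambda(v)$. Their internal order is determined by the order on $U$, the orientation of the surface, and the sides of the boxes that they use. None of these changes. The same argument applies to $b_{\mu(v)}$.

At a vertex $u_\sigma$, at most one edge comes from a start and at most one from an end. The routes $b_1,b_2,b_3$ are consecutive at $p$. The frames between the possible routes of a start are not linked to it, so $u_\sigma$ does not use them. This proves the first statement.

The subdrawing in the second statement lies in a disk and is standard.

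For the third statement, pairs of edges that share a route or include a semicircle have at most one common point by construction. So consider edges on different routes $r$ and $r'$. Apart from a crossing of the routes, they meet at most once at each common end of $r$ and $r'$. If they leave a box on opposite sides, they can meet there only in a common endpoint.

Suppose first that $r$ and $r'$ cross. Crossing connectors have no common end. A frame and a route $b_j$ share only the end $p$, where they use opposite sides. The two edges are then not adjacent, since the corresponding items are not linked. The routes $a_i$ and $b_i$ use opposite sides at both ends, which leaves only case (a).

If $r$ and $r'$ do not cross, two common points require two common ends. Two edges at $w_f$, one on the frame and one on the connector to $p$, meet only in $w_f$. Thus we may assume that the edges are $uv$ and $u'v'$, with $u,u'\in U$ and $v,v'\in V$, and that their routes use the same sides.

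Let $r$ be to the left of $r'$ at $p$, hence to its right at $q$. The edges meet in the box $p$ exactly if $u\ge u'$. They meet in the box $q$ exactly if $v\le v'$. Suppose that $v\le v'$.

- If $r'=a_4$, then $u$ lies in the zone $I_v<M_v\le M_{v'}$, while $u'$ lies in $M_{v'}$ or later.
- If $r=a_0$, then $u$ lies in $M_v$ or earlier, while $u'$ lies in the zone $J_{v'}>M_{v'}\ge M_v$.
- Otherwise $v<v'$, and both edges come from starts or both come from ends, with the smaller color at $v$. If the coloring is ordered, the zone of $u$ precedes that of $u'$.

So $u<u'$, unless we are in case (b). ∎

## 5 Realizability on a Fixed Surface

### 5.1 Drawings and colorings

A simple drawing with rotation system $\rho$ need not be a model drawing. The two rules of Section 2 nevertheless allow us to read a coloring from its homology classes.

**Theorem 7 (Drawings and colorings).** *Let $\rho$ be the rotation system constructed from a list system.*

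1. *If the list system has an ordered proper coloring, then $\rho$ is $g$-realizable.*
2. *If $\rho$ is $g$-realizable, then the list system has a proper coloring.*

*Proof.* In case (a) of Lemma 6, we have $\lambda(v)=\mu(v')$ for two wires with $v=v'$ or $I_v=J_{v'}$. Hence the model drawing of an ordered proper coloring is simple. This proves the first statement.

Now let $D$ be a simple drawing on $\Sigma_g$ with rotation system $\rho$, and define $\varphi$ with respect to $D$. For comparison, fix the model drawing of an arbitrary coloring. All references to routes concern this model.

**Step 1: Assigning classes to items.** The vertex $o$ forms a fan with $U$. Each $w_f$ forms two fans with subsets of $U$, one for its special route and one for its ordinary route. Apply Lemma 3 in $D$ to these $2F+1$ fans.

Call two consecutive members of a fan a *break* if they lie in different intervals. There are fewer than $(2F+1)c$ breaks. So some copy of the list system does not contain both vertices of any break. From now on we work in this copy. In particular,
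$$\varphi(uu')=0\quad\text{for all }u,u'\in U\text{ in the copy}. \tag{3}$$

In each zone of the copy, every item owned by a wire likewise gives two fans, formed by its owner and the vertices of that zone. Together they have fewer than $2c|V|$ breaks. We can therefore select a block of the zone that contains none of them.

The triangle $yuu'$ has class $\varphi(yu)+\varphi(yu')+\varphi(uu')$. If it is contractible, (3) gives $\varphi(yu)=\varphi(yu')$. Hence, for an item $\iota$ with owner $y$, the value $\varphi(yu_\sigma)$ on the selected block depends only on whether $\iota\in\sigma$. Let $x_\iota\in H$ be the sum of the two values. For a frame, this class is the same in all zones of the copy.

In the model drawing, (3) holds too, and the same definition gives the class $z(r_\iota)$, where $r_\iota$ is the special route of $\iota$.

**Step 2: Computing products.** Let $\iota$ and $\kappa$ be two linked items, or let $\kappa$ be the end of a wire and $\iota$ its start or middle. We claim that
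$$\omega(x_\iota,x_\kappa)=\omega\big(z(r_\iota),z(r_\kappa)\big)+\operatorname{cr}(r_\iota,r_\kappa), \tag{4}$$
where $\operatorname{cr}$ counts the crossings of two routes.

Suppose first that the items are linked, with owners $y$ and $y'$. Apply Lemma 1 to the four sets $\{o,y,y',u_\sigma\}$, where $\sigma\subseteq\{\iota,\kappa\}$ and $u_\sigma$ lies in the selected block. Add the four expressions.

The terms containing $\varphi(yy')$ cancel in pairs, and the remaining values of $\omega$ add up to $\omega(x_\iota,x_\kappa)$. Since $D$ has no crossings between adjacent edges, its total is the left side of (4).

In the model, the values of $\omega$ add up to $\omega(z(r_\iota),z(r_\kappa))$. Case (b) of Lemma 6 does not occur in these four sets. Case (a) can occur only for $\sigma=\{\iota,\kappa\}$, where it contributes $\operatorname{cr}(r_\iota,r_\kappa)$. The two drawings have the same rotation system, so (4) follows.

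For two items of one wire $v$, use the four sets $\{o,v,u,u'\}$ instead. Here $u\in\{u_\emptyset,u_{\{\iota\}}\}$ and $u'\in\{u_\emptyset,u_{\{\kappa\}}\}$ come from the selected blocks of the two zones. The terms containing $\varphi(uu')$ vanish by (3), and the rest of the computation is the same.

**Step 3: Normalizing the frames.** By (4), the classes $x_f$ and the classes $z(f)$ have the same Gram matrix. By Lemma 5, some $2g$ of the $z(f)$ form a basis of $H$. The corresponding $x_f$ have a nonsingular Gram matrix. Since $D$ also lies on a surface of genus $g$, they form a basis as well.

The linear map that sends the latter basis to the former preserves $\omega$. It sends every $x_f$ to $z(f)$, because a class is determined by its products with a basis. After applying this map to all $x_\iota$, we may assume that $x_f=z(f)$ for every frame. Equation (4) then says:
$$x_\iota+z(r_\iota)\ \text{ is orthogonal to }z(f)\text{ for every frame }f\text{ linked to }\iota. \tag{5}$$

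**Step 4: Reading off the colors.** If $\iota$ is a middle, (5) gives $x_\iota=z(a_4)$.

If $\iota$ is a start with list $L$, then by Lemma 5 the class $x_\iota+z(r_\iota)$ lies in the span of the $\alpha_i=z(a_i)+z(a_{i+1})$ with $\{i,i+1\}\subseteq L$. Using (2), we obtain
$$x_\iota=z(a_i)\ \text{ for some }i\in L,\qquad\text{or}\qquad x_\iota=z(e). \tag{6}$$

Next let $\kappa$ be an end with list $L$. By (2), (5), and Lemma 5,
$$\sum_{j=1}^3\omega(x_\kappa,z(a_j))=\omega(x_\kappa,z(e))=1. \tag{7}$$
Choose $j\in\{1,2,3\}$ with $\omega(x_\kappa,z(a_j))=1$, and give the end this color. We check that $j\in L$, recalling that every list contains $2$.

- If $1\notin L$, the frames $f_0^\pm$ are linked to $\kappa$. Their classes add up to $z(a_1)$, so (5) gives $\omega(x_\kappa,z(a_1))=0$.
- If $3\notin L$, the frames $f_3^\pm$ similarly give $\omega(x_\kappa,z(a_3)+z(a_4))=0$. Applying (4) to $\kappa$ and the middle of the same wire gives $\omega(x_\kappa,z(a_4))=0$. Hence $\omega(x_\kappa,z(a_3))=0$.

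Finally, let $\iota$ be a start and $\kappa$ an end that belong to the same wire or to the same zone. If their special routes are $a_i$ and $b_j$, both terms on the right side of (4) equal $\delta_{ij}$. Therefore
$$\omega(x_\iota,x_\kappa)=0. \tag{8}$$
Applied to the start and end of one wire, (7) and (8) exclude $x_\iota=z(e)$. So (6) assigns to every start a color $i$ from its list, with $x_\iota=z(a_i)$. By (8), no end on the same wire or in the same zone has received this color. The coloring is proper. ∎

### 5.2 Complexity and forbidden subsystems

**Theorem 8 (Complexity of realizability).** *For every fixed $g\ge4$, deciding whether a rotation system of $K_n$ is $g$-realizable is NP-complete.*

*Proof.* A simple drawing of $K_n$ has $O(n^4)$ crossings. As a certificate, take the graph obtained by turning the crossings into vertices, together with its rotation system. Its genus can be computed by tracing faces, so the problem is in NP.

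Given a 3-SAT formula, construct the list system of Lemma 4 and its rotation system $\rho$. This takes polynomial time, because $c$ and $F$ are constants. If the formula is satisfiable, there is an ordered proper coloring, and $\rho$ is $g$-realizable by Theorem 7. If $\rho$ is $g$-realizable, Theorem 7 gives a proper coloring, and the formula is satisfiable. ∎

A finite list of forbidden subsystems would give a polynomial-time algorithm. The construction also excludes such a list without assuming $\mathrm P\ne\mathrm{NP}$.

**Theorem 9 (No finite characterization).** *For all $g\ge4$ and $k\ge1$, there is a rotation system of a complete graph that is not $g$-realizable, although all its subsystems on at most $k$ vertices are.*

*Proof.* Consider the formula
$$x_1\wedge(\neg x_1\vee x_2)\wedge\dots\wedge(\neg x_{k}\vee x_{k+1})\wedge\neg x_{k+1},$$
with literals repeated so that every clause has three. It is unsatisfiable, so its rotation system is not $g$-realizable.

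A set $W$ of at most $k$ vertices contains final wires of at most $k$ of the $k+2$ clauses, taking all copies into account. Some assignment satisfies these clauses. Take the model drawing of the coloring that Lemma 4 associates with this assignment. By Lemma 6, two edges with more than one common point are both incident to a final wire of an unsatisfied clause. No such wire belongs to $W$, so the subdrawing on $W$ is simple. ∎

## 6 Open problems

Together with the planar results, Theorems 8 and 9 cover all but three orientable surfaces.

**Problem 1.** For $g\in\{1,2,3\}$, can $g$-realizability be decided in polynomial time? Is it characterized by finitely many forbidden subsystems?

Kynčl's results [4, 6] also apply when the pairs of crossing edges are prescribed. Our reduction does not cover this version, because changing a color changes the crossing pairs.

**Problem 2.** Fix $g\ge1$. Given a set of pairs of edges of $K_n$, can we decide in polynomial time whether it is the set of crossing pairs of a simple drawing on $\Sigma_g$?
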